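\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W^\infty}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\into}{\mathbin{\lrcorner}}

\begin{document}

\title{The Nash theorem for valuations in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

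\begin{abstract}
Faifman and Hofst\"atter proved that a compact manifold embeds in a linear space so that every smooth valuation vanishing on points extends to a translation-invariant valuation. They suggested that $1$-homogeneous valuations might suffice. We prove that they do, and characterize all embeddings with this property. For every manifold of dimension $m\geq5$ we determine the least possible ambient dimension in terms of the tangent bundle. It equals $m(m+3)/2$ for spheres, tori and projective spaces. When all degrees of homogeneity are allowed, we lower the known quadratic bound to $4m$, which is optimal up to one for infinitely many $m$. As a consequence, all smooth valuations on a compact manifold admit Crofton formulas involving only half-spaces.
\end{abstract}

\maketitle

\section{Introduction and results}

Smooth valuations on manifolds, introduced by Alesker \cite{AlI,AlII}, are finitely additive functionals given by integrating differential forms over a set and over its conormal cycle. The intrinsic volumes of a Riemannian manifold are the basic examples. By the theorems of Nash and Weyl, they are restrictions of translation-invariant valuations on a Euclidean space. We study to what extent a general smooth valuation arises in this way.

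Throughout, $M$ is a compact manifold without boundary, of dimension $m\geq2$, and $\mathcal P(M)$ is the set of its compact submanifolds with corners. The space of smooth valuations carries Alesker's filtration
\[
\mathcal V^\infty(M)=\W_0(M)\supset\W_1(M)\supset\dots\supset\W_{m+1}(M)=0,
\]
where $\W_1(M)$ consists of the valuations vanishing on points. Let $\Val_k^\infty(\R^N)$ denote the smooth, translation-invariant, $k$-homogeneous valuations. Any embedding $e:M\hookrightarrow\R^N$ satisfies $e^*\Val_k^\infty(\R^N)\subset\W_k(M)$.

Faifman and Hofst\"atter call $e$ \emph{perfectly non-parallel} if the map of oriented projectivizations $\PP_+(TM)\to\PP_+(\R^N)$, $(x,[y])\mapsto[de_xy]$, is an embedding. Their Nash-type theorem \cite[Thm.~1, Lemma~5.2, Thm.~5.3]{FH} states that such embeddings satisfy
\begin{equation}\label{eq:FH}
e^*\Val^\infty(\R^N)=\W_1(M)\oplus\Span\{\chi\},
\end{equation}
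and that they exist once $N\geq\max\big(4m+1,\frac{m(m+5)}2\big)$. The extension they construct has components in all degrees $1,\dots,m$. In \cite[Remark~5.4]{FH} they raise the possibility that, for a suitable embedding, degree one alone produces all of $\W_1(M)$.

Our first result confirms this and identifies the suitable embeddings. Let $\D_x$ be the space of differential operators $P=\sum A^{ab}\partial_a\partial_b+\sum B^a\partial_a$ at $x\in M$. Its dimension is
\[
s=\frac{m(m+3)}2 .
\]
We call $P$ \emph{elliptic} if its symbol $A\in\Sym^2T_xM$ is positive or negative definite. A smooth map $e:M\to\R^N$ defines linear maps $J_x:\D_x\to\R^N$, $P\mapsto (Pe)(x)$. It is \emph{free}, in the sense of Nash, if they are all injective.

\begin{Definition}
The map $e$ is \emph{almost free} if, for every $x\in M$, every nonzero element of $\ker J_x$ is elliptic.
\end{Definition}

\begin{MainTheorem}\label{mthm:char}
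For an embedding $e:M\hookrightarrow\R^N$ the following are equivalent:
\begin{enumerate}
\item[(i)] $e^*\Val_1^\infty(\R^N)=\W_1(M)$;
\item[(ii)] $e^*\Val_k^\infty(\R^N)=\W_k(M)$ for all $k\geq1$;
\item[(iii)] $e$ is perfectly non-parallel and almost free.
\end{enumerate}
\end{MainTheorem}

This characterization is precise enough to yield the optimal ambient dimension. Let $\Sym_0^2TM$ be the bundle of symmetric tensors that are trace-free for some Riemannian metric. Define $n(M)$ as the least integer $N\geq s$ such that $TM\oplus\Sym_0^2TM$ is isomorphic to a subbundle of $M\times\R^N$.

\begin{MainTheorem}\label{mthm:dim}
An embedding as in Theorem \ref{mthm:char} requires $N\geq n(M)$, and exists for every $N\geq\max(n(M),4m)$. In particular, for $m\geq5$ the least possible dimension is exactly $n(M)$. One has
\[
\frac{m(m+3)}2\leq n(M)\leq\frac{m(m+5)}2-1 .
\]
The lower bound is attained by all stably parallelizable manifolds and by $\R P^m$. The upper bound is attained by $\R P^2\times\R P^{m-2}$ when $m=2^j+4$, $j\geq3$.
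\end{MainTheorem}

Thus degree one always suffices, in an ambient dimension smaller than the one used in \cite{FH} for all degrees together. For $m\leq4$, Theorem \ref{mthm:dim} determines the optimal dimension only if $n(M)\geq4m$.

If all degrees are allowed, the required dimension grows only linearly.

\begin{MainTheorem}\label{mthm:all}
An embedding satisfies \eqref{eq:FH} if and only if it is perfectly non-parallel. A generic map $M\to\R^N$ is such an embedding when $N\geq4m$. If $m$ is a power of two and $M=\R P^m$, there is none with $N\leq4m-2$.
\end{MainTheorem}

The sufficiency in Theorem \ref{mthm:all} is the result of \cite{FH} quoted above. The last assertion rests on a theorem of Davis, see \cite{Har}. Harrison \cite{Har} proved that every $m$-manifold admits an immersion into $\R^{4m-1}$ that is \emph{totally nonparallel}, meaning that the tangent spaces at distinct points intersect trivially. Theorem \ref{mthm:all} also requires an infinitesimal condition that is not part of that statement, and we do not treat the case $N=4m-1$ here.

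Finally, the Crofton formula of \cite[Thm.~3]{FH} combines the Euler characteristic with integrals over balls, and over flats and half-flats of various dimensions. Theorem \ref{mthm:char} reduces it to a single term.

\begin{MainTheorem}\label{mthm:crofton}
Let $e$ be as in Theorem \ref{mthm:char}. For every $\phi\in\mathcal V^\infty(M)$ there is a smooth, compactly supported signed measure $\mu$ on the space of closed affine half-spaces of $\R^N$ such that
\[
\phi(X)=\int\chi(e(X)\cap H)\,d\mu(H),\qquad X\in\mathcal P(M).
\]
\end{MainTheorem}

\subsection*{Proof ideas and organization of the article}
Section \ref{sec:bg} collects background. In Section \ref{sec:restr} we encode a $1$-homogeneous valuation by a $1$-homogeneous function $F$ and compute its restriction to $M$. The part of degree $k$ is governed by the derivatives of $F$ of order $k-1$ along the cone of tangent vectors of $M$.

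The closest earlier work here is that of Faifman and Wannerer \cite{FW}. They expressed the restriction of an even $1$-homogeneous valuation by fiber integrals, showed that it depends only on normal derivatives of order at most $m-1$, and used this to refute the Weyl principle in Finsler geometry. Our Proposition \ref{prop:restr} is a version of their computation for both parities. Applying the Fourier transform to the coefficients of defining forms is in the spirit of \cite{FW2}.

\subsubsection*{Characterization -- proof of Theorem \ref{mthm:char}}
In Section \ref{sec:char} we prescribe the derivatives of $F$ one order at a time. An elliptic element of $\ker J_x$ causes difficulty only in degree two, where we compensate for it by solving an elliptic equation on $M$. A non-elliptic element is a true obstruction. For a nondegenerate indefinite symbol we detect it with a distribution invariant under the indefinite orthogonal group, in the spirit of the invariant generalized valuations of Bernig and Faifman \cite{BF}.

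\subsubsection*{Dimension -- proof of Theorems \ref{mthm:dim} and \ref{mthm:all}}
In Section \ref{sec:dim} we show that almost freeness is an ample differential relation for all $N\geq s$. For freeness this is true only when $N>s$. Gromov's convex integration then applies. Theorem \ref{mthm:crofton} is deduced in Section \ref{sec:crofton}.

\section{Background and preparations}\label{sec:bg}

Valuations and the coefficients of forms are taken complex-valued, which does not affect any of the surjectivity statements. Homogeneity always refers to positive scalars.

\subsection{Double forms}
For a real vector space $E$, let $\A_j(E)\subset\wedge^jE^*\otimes\wedge^jE^*$ be the span of the products $Q_1\wedge\dots\wedge Q_j$ of symmetric bilinear forms, where the wedge is taken in both factors; see \cite[Sec.~2.1]{FH}. This product is commutative, so $\A_j(E)$ is spanned by the powers $Q^{\wedge j}$. For $y\in E\setminus0$ we write $E/y$ for $E/\R y$, and regard $\A_j(E/y)$ as a subspace of $\A_j(E)$.

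\begin{Lemma}\label{lem:tracefree}
If $E$ is Euclidean and $j\geq2$, then $\A_j(E)$ is spanned by products of trace-free forms.
\end{Lemma}
\begin{proof}
Diagonalizing $Q$ shows that $\A_j(E)$ is spanned by products $Q_1\wedge\dots\wedge Q_j$ with $Q_i=u_i\otimes u_i$ and $u_1,\dots,u_j$ orthonormal. As $Q_i\wedge Q_i=0$, such a product equals
\[
-\tfrac12(Q_1-Q_2)^{\wedge2}\wedge(Q_3-Q_1)\wedge\dots\wedge(Q_j-Q_1).\qedhere
\]
\end{proof}

\subsection{Valuations}

\subsubsection{Defining forms}
Let $\phi\in\mathcal V^\infty(M)$ be represented by $\omega\in\Omega^{m-1}(\PP_+(T^*M))$ and $\vartheta\in\Omega^m(M)$; we suppress orientation bundles. Its \emph{defining form} is $T(\phi)=D\omega+\pi^*\vartheta$, where $D$ is the Rumin differential and $\pi$ is the projection to $M$. This $m$-form is closed and vertical, that is, divisible by a contact form. By Bernig and Br\"ocker \cite{BB}, it depends only on $\phi$, and $\phi$ is determined by $T(\phi)$ together with its values on points.

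If $\dim E=m$ and $2\leq k\leq m$, the defining forms of the elements of $\Val_k^\infty(E)$ are exactly the closed, vertical, translation-invariant forms of bidegree $(k,m-k)$ on $E\times\PP_+(E^*)$. For $k<m$ see \cite[Thm.~2.6]{FH}. For $k=m$ these forms are the constant multiples of the volume form.

For an embedding $e:M\hookrightarrow V=\R^N$ and $\Phi\in\mathcal V^\infty(V)$, the form $T(e^*\Phi)$ is obtained as follows, up to a sign depending only on the dimensions \cite{AlIG}; see also \cite[Sec.~2.2]{FW}. One pulls $T(\Phi)$ back to $M\times\PP_+(V^*)$ and integrates along the fibers of
\begin{equation}\label{eq:fibration}
(x,[\theta])\mapsto(x,[\theta\circ de_x]),\qquad\theta\circ de_x\neq0 .
\end{equation}

\subsubsection{The filtration}
By \cite{AlII}, $\phi\in\W_k(M)$ if and only if, in local coordinates, $\phi(x+tK)=O(t^k)$ as $t\to0^+$ for all points $x$ and convex bodies $K$. In that case
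\[
[\phi]_k(x)(K)=\lim_{t\to0^+}t^{-k}\phi(x+tK)
\]
defines an element of $\Val_k^\infty(T_xM)$. The map $\phi\mapsto[\phi]_k$ identifies $\W_k(M)/\W_{k+1}(M)$ with the space $V_k^\infty(M)$ of smooth fields $x\mapsto\sigma(x)\in\Val_k^\infty(T_xM)$.

\begin{Lemma}\label{lem:filtration}
Let $\phi\in\W_1(M)$. In a chart, write $T(\phi)=T_1+\dots+T_m$, with $T_j$ of degree $j$ in the differentials $dx_a$. Then $\phi\in\W_k(M)$ if and only if $T_j=0$ for $j<k$ in all charts of an atlas. In that case the defining form of $[\phi]_k(x)$ is $T_k$ with its coefficients frozen at $x$.
\end{Lemma}
\begin{proof}
Let $\delta_t(y)=x+ty$. The valuations $\delta_t^*\phi$ vanish on points, and are represented by forms depending smoothly on $t$ up to $t=0$. Hence the Taylor coefficients of $\delta_t^*\phi$ at $t=0$ are smooth valuations vanishing on points, whose defining forms are the Taylor coefficients of $\delta_t^*T(\phi)$. Since $\delta_t^*T_j$ equals $t^j$ times the frozen form plus $O(t^{j+1})$, the claim follows by induction on $k$.
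\end{proof}

\subsubsection{Valuations of degree one}\label{sec:degone}
The elements of $\Val_1^\infty(V)$ are the valuations
\[
K\mapsto\int_{S^{N-1}}h_K(\theta)f(\theta)\,d\theta,\qquad f\in C^\infty(S^{N-1}),\quad\int_{S^{N-1}}\theta f(\theta)\,d\theta=0,
\]
where $h_K$ is the support function and $f$ is unique; see \cite[Sec.~6.1]{FH}. Extend $f$ to $V^*\setminus0$ with homogeneity $-N-1$. Up to sign, the defining form is
\begin{equation}\label{eq:Tone}
f(\theta)\,\langle\theta,dz\rangle\wedge\iota_Rd\theta,
\end{equation}
where $z\in V$, $R$ is the Euler field of $V^*$, and $d\theta$ is its volume form; compare \cite[Lemma~3.1]{FW}.

The moment condition says exactly that $f$ extends to a homogeneous distribution on $V^*$ \cite[Thm.~3.2.4]{Hor}. Moreover, the Fourier transform $\widehat F(\theta)=\int e^{-i\theta(z)}F(z)\,dz$ preserves the class of homogeneous distributions that are smooth off the origin \cite[Thms.~7.1.16, 7.1.18]{Hor}. So every $1$-homogeneous $F\in C^\infty(V\setminus0)$ defines a valuation $\phi_F\in\Val_1^\infty(V)$ through $f=(2\pi)^{-N}\widehat F$. The map $F\mapsto\phi_F$ is onto, and its kernel consists of the linear functions.

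\section{Restrictions of $1$-homogeneous valuations}\label{sec:restr}

Let $E=\R^m$, with coordinates $(x,\eta)$ on $E\times E^*$, and put $\alpha=\sum\eta_adx_a$. For a double form $\Gamma=\sum\Gamma_{IL}\,dx_I\otimes dx_L$ set
\[
\Gamma\into d\eta=\sum\Gamma_{IL}\,dx_L\wedge\iota_{\partial/\partial\eta_I}(d\eta_1\wedge\dots\wedge d\eta_m).
\]
For a symmetric matrix $B$ one then has
\begin{equation}\label{eq:expand}
\bigwedge_{a=1}^m\Big(d\eta_a-\sum_bB_{ab}dx_b\Big)=\sum_j\pm\frac1{j!}B^{\wedge j}\into d\eta,
\end{equation}
with signs depending only on $j$. Let $\Gamma:E^*\setminus0\to\A_j(E)$ be homogeneous of degree $j-m-1$, and let $R$ now denote the Euler field of $E^*$. Then
\[
\tau(\Gamma)=\alpha\wedge\iota_R(\Gamma\into d\eta)=\pm\big((\eta\otimes\eta)\wedge\Gamma\big)\into d\eta
\]
is a vertical form of bidegree $(j+1,m-j-1)$ on $E\times\PP_+(E^*)$. It vanishes at $\eta$ if and only if the restriction of $\Gamma(\eta)$ to $\ker\eta$ is zero.

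\subsection{The restriction formula}
Near a given point of $M$, after a rigid motion, we may write $e(x)=(x,g(x))$, with $x$ near $0\in E$ and $dg_0=0$. We call this a \emph{graph chart}. Let $h_x:\Sym V^*\to\bigoplus_j\A_j(E)$ be the algebra homomorphism sending $\theta\in V^*$ to the Hessian $d^2_x\langle\theta,e\rangle$. For $F$ as in Section \ref{sec:degone}, view the $j$-th derivative $D^jF(z)$ as an element of $\Sym^jV^*$, and put
\[
G_j(x,y)=h_x\big(D^jF(de_xy)\big)\in\A_j(E),\qquad y\in E\setminus0,\quad0\leq j\leq m-1 .
\]
This function is homogeneous of degree $1-j$ in $y$, hence locally integrable on $E$. Below, $\widehat G_j$ is its Fourier transform in $y$.

\begin{Proposition}\label{prop:restr}
There are nonzero constants $c_j$, depending only on $j,m,N$, such that in every graph chart
\[
T(e^*\phi_F)=\sum_{j=0}^{m-1}c_j\,\tau(\widehat G_j).
\]
\end{Proposition}
\begin{proof}
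Write $\theta=(\zeta,\nu)\in E^*\times(\R^{N-m})^*$ and $\eta=\theta\circ de_x=\zeta+\nu\circ dg_x$. We use $(x,\eta,\nu)$ as coordinates. The fibers of \eqref{eq:fibration} are then parametrized by $\nu$, and
\[
\langle\theta,de\rangle=\alpha,\qquad d\theta=\bigwedge_a\Big(d\eta_a-\sum_bh_x(\theta)_{ab}\,dx_b\Big)\wedge d\nu .
\]
Insert this into \eqref{eq:Tone}. The terms in which the Euler field is contracted with $d\nu$ do not contribute to the fiber integral. By \eqref{eq:expand},
\[
T(e^*\phi_F)=\sum_{j=0}^{m-1}\pm\frac1{j!}\tau(\Gamma_j),\qquad\Gamma_j(x,\eta)=\int h_x(\theta^j)f(\theta)\,d\nu .
\]
The integrals converge absolutely for $\eta\neq0$, since the integrands are $O(|\nu|^{j-N-1})$.

It remains to identify $\Gamma_j$. Take $\psi\in C_c^\infty(E^*\setminus0)$, and a test function $\kappa(\nu)$ with $\kappa(0)=1$. Since $\theta(de_xy+(0,w))=\eta(y)+\nu(w)$, we have
\begin{multline*}
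i^j\iint h_x(\theta^j)f(\theta)\psi(\eta)\kappa(\epsilon\nu)\,d\eta\,d\nu\\
=(2\pi)^{-N}\iint h_x\big(D^jF(de_xy+(0,\epsilon w))\big)\widehat\psi(y)\widehat\kappa(w)\,dy\,dw .
\end{multline*}
For $0<\epsilon\leq1$, the derivative on the right is $O(|y|^{1-j})$ if $j\geq1$, and $O(|y|+|w|)$ if $j=0$. Letting $\epsilon\to0$, dominated convergence gives $\widehat G_j=(2\pi)^mi^j\Gamma_j$ on $E^*\setminus0$.
\end{proof}

\subsection{The leading term}
For $1\leq k\leq m$, let $\G_k(E)$ be the Fr\'echet space of smooth maps $G:E\setminus0\to\A_{k-1}(E)$ that are homogeneous of degree $2-k$ and satisfy $G(y)\in\A_{k-1}(E/y)$ for all $y$.

\begin{Proposition}\label{prop:onto}
For $G\in\G_k(E)$, the form $\tau(\widehat G)$ is the defining form of a valuation $\Psi_kG\in\Val_k^\infty(E)$. The map $\Psi_k$ is continuous, $\GL(E)$-equivariant and onto.
\end{Proposition}
\begin{proof}
For $k=1$ this is Section \ref{sec:degone} applied to $E$. Let $k\geq2$, and put $\beta=\widehat G\into d\eta$. Contraction with $y$ annihilates $G(y)$, so $\widehat G$ is divergence-free, that is, $d\beta=0$.

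For symmetric $B$ we have $d\alpha=\sum_a(d\eta_a-\sum_bB_{ab}dx_b)\wedge dx_a$. Hence the wedge product of $d\alpha$ with \eqref{eq:expand} vanishes. As the powers $B^{\wedge(k-1)}$ span $\A_{k-1}(E)$, we get $d\alpha\wedge\beta=0$. Thus $\alpha\wedge\beta$ is closed, and it is invariant under dilations of $\eta$. By Cartan's formula $\tau(\widehat G)=-\iota_R(\alpha\wedge\beta)$ is closed, so it defines a valuation. Equivariance follows from the construction, and continuity from the closed graph theorem.

The space $\G_k(E)$ consists of the smooth sections of an equivariant bundle of finite rank over $\PP_+(E)$. By the Casselman--Wallach theorem \cite{Cas}, $\Psi_k$ has closed image. By Alesker's irreducibility theorem \cite{Al01}, the even and odd parts of $\Val_k^\infty(E)$ have no nonzero proper closed invariant subspaces. It therefore suffices to find $G$ with $\Psi_kG\neq0$, of each parity if $k<m$, and even if $k=m$.

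If $\Psi_kG=0$, then the distribution
\[
\mathsf RG=\sum_{a,b}(dy_a\otimes dy_b)\wedge\partial_a\partial_bG
\]
has Fourier transform $-(\eta\otimes\eta)\wedge\widehat G$ supported at the origin. It is then a polynomial, homogeneous of degree $-k$, hence zero.

For $k<m$, use coordinates $y_0,\dots,y_{m-1}$, put $u_a=y_a/y_0$, and take
\[
G=y_0^k\,w(u)\,(du_1\wedge\dots\wedge du_{k-1})^{\otimes2},\qquad 0\neq w\in C_c^\infty(\R^{m-1}),
\]
extended by zero to $y_0=0$. On $y_0=1$, the coefficient of $(dy_1\wedge\dots\wedge dy_k)^{\otimes2}$ in $\mathsf RG$ is $\partial_k^2w\not\equiv0$. The same holds for $\sign(y_0)G$, which has the opposite parity.

For $k=m$, take $G=|y|^{-m}(\iota_y\vol)^{\otimes2}$. Then $\mathsf RG$ is $\vol^{\otimes2}$ times $\sum\partial_a\partial_b(|y|^{-m}y_ay_b)$. Integration in polar coordinates shows that the latter equals $|S^{m-1}|\delta_0\neq0$.
\end{proof}

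A continuous surjection of Fr\'echet spaces induces a surjection on smooth functions with values in those spaces \cite[Prop.~43.9, Thm.~44.1]{Tre}. Using a partition of unity, we conclude that every $\sigma\in V_k^\infty(M)$ is of the form $\sigma(x)=\Psi_kG(x,\cdot)$, where $G$ is smooth on $TM\setminus0$ and $G(x,\cdot)\in\G_k(T_xM)$. We call $G$ a \emph{lift} of $\sigma$.

\section{Characterization of the embeddings}\label{sec:char}

The dual space $\D_x^*$ consists of the $2$-jets at $x$ of functions modulo constants. It contains $\Sym^2T_x^*M$ as the jets with vanishing differential. The transpose of $J_x$ is $J_x^t\theta=j^2_x\langle\theta,e\rangle$. Put $Z=\{x\in M:\ker J_x\neq0\}$, a closed set.

\begin{Lemma}\label{lem:Z}
Let $e$ be almost free. Then $e$ is an immersion, $\dim\ker J_x\leq1$ for all $x$, and $Z$ contains no connected component of $M$.
\end{Lemma}
\begin{proof}
First order operators are not elliptic, so $e$ is an immersion. In a $2$-dimensional space of operators, a path from $P$ to $-P$ avoiding $0$ must contain a non-elliptic operator. This gives the second claim.

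Let $x_0$ maximize $|e|^2$ on a component. The function
\[
u=2\langle e(x_0),e\rangle=|e|^2+|e(x_0)|^2-|e-e(x_0)|^2
\]
has a nondegenerate maximum at $x_0$. Hence $Pu(x_0)\neq0$ for all elliptic $P$, and $x_0\notin Z$.
\end{proof}

\subsection{Extending valuations}
We prove that (iii) implies (i) in Theorem \ref{mthm:char}. Since the filtration is finite, it suffices to establish the following.

\begin{Proposition}\label{prop:extend}
Let $e$ be perfectly non-parallel and almost free, $1\leq k\leq m$, and $\sigma\in V_k^\infty(M)$. Then there is $F$ with $e^*\phi_F\in\W_k(M)$ and $[e^*\phi_F]_k=c_{k-1}\sigma$.
\end{Proposition}
\begin{proof}
The map $de$ identifies $TM\setminus0$ with a closed conic submanifold $\C\subset V\setminus0$. Choose a smooth $1$-homogeneous retraction $r$ of a conic neighborhood onto $\C$. Choose also a smooth $0$-homogeneous cutoff $\kappa$, supported in this neighborhood and equal to $1$ near $\C$.

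In a chart, the tangent space of $\C$ at $(x,y)$ consists of the vectors $d^2e_x(\dot x,y)+de_x\dot y$. Its annihilator is therefore
\[
K_{x,y}=\{\theta\in V^*:J_x^t\theta\in\A_1(T_xM/y)\},
\]
and $h_x=J^t_x$ on $K_{x,y}$, independently of the chart. Let $G$ be a lift of $\sigma$. By Lemma \ref{lem:filtration} and Proposition \ref{prop:restr}, we need $F$ such that, in every graph chart, $\tau(\widehat G_j)=0$ for $j<k-1$ and $\tau(\widehat G_{k-1})=\tau(\widehat G)$.

\medskip
\textsl{Step 1: $k=1$.} Take $F=\kappa\cdot(G\circ r)$.

\medskip
\textsl{Step 2: $k\geq3$.} The image $h_x(K_{x,y})$ is the intersection of $\A_1(T_xM/y)$ with the annihilator of $\ker J_x$. For $x\notin Z$ it is all of $\A_1(T_xM/y)$. For $x\in Z$ it consists of the trace-free forms for the Euclidean structure on $T_xM/y$ induced by the definite symbol of a generator of $\ker J_x$. By Lemma \ref{lem:tracefree}, the smooth bundle map
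\[
h_x:\Sym^{k-1}K_{x,y}\to\A_{k-1}(T_xM/y)
\]
over $\PP_+(TM)$ is onto at every point. It thus has a smooth right inverse. We obtain a smooth section $\Sigma$ of $\Sym^{k-1}K$ over $\C$, homogeneous of degree $2-k$, with $h_x(\Sigma)=G$.

Viewing the values of $\Sigma$ as polynomials on $V$, put
\[
F(z)=\frac{\kappa(z)}{(k-1)!}\,\Sigma(r(z))\big(z-r(z)\big).
\]
This function is $1$-homogeneous. Along $\C$ we have $D^jF=0$ for $j<k-1$, and $D^{k-1}F=\Sigma$ because $\Sigma$ is conormal. Hence $G_j=0$ for $j<k-1$, and $G_{k-1}=G$.

\medskip
\textsl{Step 3: $k=2$.} We first construct an elliptic operator. Fix a Euclidean metric on the bundle $\D$, and consider the nonnegative endomorphisms $J_x^tJ_x$. On $Z$, the least eigenvalue is $0$, it is simple, and its eigenline is spanned by an elliptic operator. So on a neighborhood $U$ of $Z$ the least eigenvalue is simple, and its eigenline is spanned by a smooth field $P$ of operators with positive definite symbol.

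The endomorphism $J^tJ$ is invertible on the annihilator $P^\perp$ over $U$, and on the whole bundle over $M\setminus Z$. In both cases $J(J^tJ)^{-1}$ is a smooth right inverse of $J^t$.

After shrinking $U$, we may extend $P$ to an operator on $M$ with positive definite symbol $A$ and no constant term. By Lemma \ref{lem:Z}, we may also choose a smooth function $b\geq0$ that vanishes on $U$ but on no entire component of $M$. The operator $P-b$ is injective by the strong maximum principle. It has index zero, so it is bijective on $C^\infty(M)$.

Next we normalize the lift. Give $T_xM$ the Euclidean structure defined by $A$, and let $u(x)$ be the mean of $\tr G(x,\cdot)$ over the unit sphere. Solve the equation $\Delta_Sw=\tr G-u$ on these spheres with $w$ of mean zero, so that $w$ is smooth in $(x,y)$. Extend $w$ to be $0$-homogeneous in $y$. With derivatives taken in $y$, put
\[
Y_a=|y|^2\partial_aw,\qquad H_{ab}=\tfrac12(\partial_aY_b+\partial_bY_a).
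\]
As $Y$ is $1$-homogeneous and $\sum y_aY_a=0$, we have $H(y)(y,\cdot)=0$, that is, $H(x,\cdot)\in\G_2(T_xM)$. Moreover $\tr H=\Delta_Sw$. Since $\widehat H(\eta)$ is divisible by $\eta$, we have $\Psi_2H=0$. Replacing $G$ by $G-H$, we may assume that $\tr G(x,y)=u(x)$ for all $y$.

Now solve $(P-b)q=-u$ on $M$. The jet $j_x^2q+G(x,y)\in\D_x^*$ is annihilated by $P$ for $x\in U$. The two right inverses above, glued by a partition of unity, give a smooth $0$-homogeneous map $p:\C\to V^*$ with
\begin{equation}\label{eq:p}
j^2_x\langle p(x,y),e\rangle=j_x^2q+G(x,y),
\end{equation}
where $p(x,y)$ is held fixed on the left. Set $F(z)=\kappa(z)\langle p(r(z)),z\rangle$.

On $\C$ we have $F(de_xy)=dq_x(y)$. The derivative of this function along the tangent vector $\xi=d^2e_x(\dot x,y)+de_x\dot y$ is $d^2q_x(\dot x,y)+dq_x(\dot y)$. By \eqref{eq:p} and $G(x,y)(\dot x,y)=0$, it equals $\langle p,\xi\rangle$. Therefore $\langle dp(\xi),z\rangle=0$ for all $\xi\in T_z\C$, and it follows that $dF=p$ along $\C$.

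We conclude that $G_0(x,y)=dq_x(y)$ and $G_1(x,y)=d^2q_x+G(x,y)$. Polynomials in $y$ have Fourier transforms supported at the origin, so $\tau(\widehat G_0)=0$ and $\tau(\widehat G_1)=\tau(\widehat G)$.
\end{proof}

\subsection{Obstructions}
The next two results show that (i) implies (iii).

\begin{Lemma}\label{lem:pnp}
If $e^*\Val^\infty(V)\supset\W_1(M)$, then $e$ is perfectly non-parallel.
\end{Lemma}
\begin{proof}
Let $G$ be a smooth, even, $1$-homogeneous function on $TM\setminus0$. Choose $\phi\in\W_1(M)$ with $[\phi]_1=c_0\Psi_1G$, and write $\phi=e^*\Phi$. The component of $\Phi$ of degree $0$ vanishes, and those of degree at least $2$ restrict to $\W_2(M)$. So the component $\phi_F$ of degree $1$ satisfies $[e^*\phi_F]_1=c_0\Psi_1G$. By Proposition \ref{prop:restr}, $F\circ de_x-G(x,\cdot)$ is linear for all $x$. Thus $G$ is the pullback of the even part of $F$.

Dividing by the Euclidean norm, we see that every smooth function on $\PP(TM)$ is the pullback of a smooth function on $\PP(V)$. Hence $\PP(TM)\to\PP(V)$ is an injective immersion, and so is $\PP_+(TM)\to\PP_+(V)$.
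\end{proof}

\begin{Proposition}\label{prop:obstruction}
If $e^*\Val_1^\infty(V)=\W_1(M)$, then $e$ is almost free.
\end{Proposition}
\begin{proof}
Suppose that $0\neq P\in\ker J_{x_0}$ is not elliptic. Its symbol $A$ is nonzero, as $e$ is an immersion. In a graph chart centered at $x_0=0$, the equation $Pe=0$ says that $P$ has no first order part and that $\sum A^{ab}\partial_a\partial_bg(0)=0$. Write $\tr_AB=\sum A^{ab}B_{ab}$.

\medskip
\textsl{Step 0.} We claim that for every $G\in\G_2(E)$ there is a smooth $0$-homogeneous map $\widetilde G:E\setminus0\to\A_1(E)$ such that
\begin{enumerate}
\item[(a)] $\tr_A\widetilde G=0$;
\item[(b)] $y\mapsto\widetilde G(y)(y,y)$ is a quadratic form;
\item[(c)] the Fourier transform of $\widetilde G-G$ at $\eta$ vanishes on $\ker\eta$, for all $\eta\neq0$.
\end{enumerate}
By assumption there is $F$ with $e^*\phi_F\in\W_2(M)$ and $[e^*\phi_F]_2(0)=c_1\Psi_2G$. Take $\widetilde G=G_1(0,\cdot)$. Then (a) holds because $\tr_Ah_0(\theta)=0$ for all $\theta$, and (c) follows from Lemma \ref{lem:filtration} and Proposition \ref{prop:restr}. The same two results give $\tau(\widehat G_0)=0$, so $F(de_xy)=\sum\lambda_b(x)y^b$ with smooth functions $\lambda_b$. Differentiating in $x$ yields $\widetilde G(y)(y,y)=\sum\partial_a\lambda_b(0)y^ay^b$, which is (b).

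\medskip
\textsl{Step 1: $A$ is degenerate.} Then $A\in\Sym^2(\ker\eta_0)$ for some $\eta_0\neq0$. By (a) and (c), $\tr_A\widehat G(\eta_0)=0$ for all $G\in\G_2(E)$. However, the restrictions of the forms $\widehat G(\eta_0)$ to $\ker\eta_0$ constitute a $\GL(\ker\eta_0)$-invariant subspace of $\A_1(\ker\eta_0)$. It is nonzero, since $\Psi_2\neq0$ and $\GL(E)$ is transitive on $E^*\setminus0$. By irreducibility it is all of $\A_1(\ker\eta_0)$, a contradiction.

\medskip
\textsl{Step 2: $A$ is nondegenerate and indefinite.} If $m=2$, then $A$ is the symmetric product of two vectors $v,w$, and $d^2e_0(v,w)=0$. This contradicts Lemma \ref{lem:pnp}. So let $m\geq3$.

For a distribution $u$ on $E\setminus0$ that is homogeneous of degree $-m$, let $\Res u$ be its integral over the unit sphere. Equivalently, $\Res u=\langle u,\rho\rangle$ for any $\rho\in C_c^\infty(E\setminus0)$ with $\int_0^\infty\rho(ty)\,dt/t=1$ for all $y\neq0$. Differentiating this normalization gives $\int_0^\infty(\partial_a\rho)(ty)\,dt=0$. Therefore
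\begin{equation}\label{eq:res}
\Res(\partial_aw)=0\quad\text{whenever $w$ is homogeneous of degree $1-m$.}
\end{equation}

Let $Q(y)=\sum A_{ab}y^ay^b$, where $(A_{ab})$ is the inverse matrix of $(A^{ab})$. The map $Q:E\setminus0\to\R$ is a surjective submersion, so distributions pull back injectively under it. The two distributions $(t\pm i0)^{1-m/2}$ on $\R$ have linearly independent derivatives \cite[Sec.~3.2]{Hor}. We may therefore choose a linear combination $\gamma$ of them with
\[
\gamma'(Q)\neq0,\qquad\Res\gamma'(Q)=0 .
\]
By homogeneity, $2t\gamma''+m\gamma'=0$.

For a smooth $0$-homogeneous map $B:E\setminus0\to\A_1(E)$, define
\[
SB=\sum A^{ab}A^{cd}(\partial_a\partial_bB_{cd}-\partial_a\partial_cB_{bd}),\qquad\ell(B)=\Res\big(\gamma(Q)\,SB\big).
\]
The Fourier transform of $SB$ is $\widehat B(A\eta,A\eta)-A(\eta,\eta)\tr_A\widehat B$. It vanishes at those $\eta$ where $\widehat B(\eta)$ is the symmetric product of $\eta$ with another covector. By (c), $S(\widetilde G-G)$ is thus a polynomial, homogeneous of degree $-2$, hence zero. So $\ell(G)=\ell(\widetilde G)$.

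On the other hand,
\[
\sum_{a,c}A^{ab}A^{cd}\partial_a\partial_c\,\gamma(Q)=4\gamma''(Q)y^by^d+2\gamma'(Q)A^{bd},
\]
and $\sum A^{ab}\partial_a\partial_b\,\gamma(Q)=4Q\gamma''(Q)+2m\gamma'(Q)=0$. Integrating by parts twice by means of \eqref{eq:res}, we find
\begin{equation}\label{eq:ell}
\ell(B)=-\Res\big(4\gamma''(Q)\,B(y)(y,y)+2\gamma'(Q)\tr_AB\big).
\end{equation}
Applying \eqref{eq:res} to $w=\gamma'(Q)y^b$ gives
\[
\Res\big(\gamma''(Q)y^by^d\big)=-\tfrac12A^{bd}\Res\gamma'(Q)=0 .
\]
Together with (a), (b) and \eqref{eq:ell}, this shows that $\ell(\widetilde G)=0$. As $G(y)(y,y)=0$, we obtain
\[
\Res\big(\gamma'(Q)\tr_AG\big)=0\qquad\text{for all }G\in\G_2(E).
\]
Since $A$ has rank at least $3$, its image in $\Sym^2(E/y)$ is nonzero for every $y$. So $\tr_AG$ can be any smooth $0$-homogeneous function. This forces $\gamma'(Q)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mthm:char}}
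It remains to show that (i) implies (ii). We use the following facts about the Alesker product. It is continuous, commutes with restriction, respects the filtration, and induces the fiberwise product on the spaces $V_k^\infty(M)$ \cite{AlIV,AlIG}. Moreover, by \cite[Lemma~B.5]{FH}, it extends to a surjection $V_1^\infty(M)^{\widehat\otimes l}\to V_l^\infty(M)$ from the completed projective tensor power. Finally, completed projective tensor products of surjections of Fr\'echet spaces are surjective \cite[Prop.~43.9]{Tre}.

Let $I_l\subset\W_l(M)$ be the image of $\W_1(M)^{\widehat\otimes l}$ under multiplication. By the facts above, $I_l$ maps onto $V_l^\infty(M)$. For $l\geq k$ we have $I_l\subset I_k$, as one sees by first multiplying the last $l-k+1$ factors. Since the filtration is finite, $I_k=\W_k(M)$.

By (i), the map $\Val_1^\infty(V)^{\widehat\otimes k}\to\W_1(M)^{\widehat\otimes k}$ is onto. Multiplying in $V$ before restricting, we get $I_k\subset e^*\Val_k^\infty(V)$. \qed

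\section{The dimension of the ambient space}\label{sec:dim}

\subsection{Proof of Theorem \ref{mthm:all}}
The equivalence follows from \cite[Thm.~5.3]{FH} and Lemma \ref{lem:pnp}. A perfectly non-parallel embedding is totally nonparallel. If $m$ is a power of two, then $\R P^m$ has no totally nonparallel immersion into $\R^{4m-2}$, by Davis' theorem \cite[Sec.~1]{Har}. This proves the last assertion.

Let $N\geq4m$. The genericity statement follows from the dimension counts below, which also occur in \cite{Har}, and the multijet transversality theorem \cite[Thm.~II.4.13]{GG}.

The map $\PP_+(TM)\to\PP_+(V)$ is a well-defined immersion if no $J_x$ annihilates a nonzero operator of the form $\partial_v\partial_w+\partial_u$. These operators form a semialgebraic cone of dimension at most $3m-1$. The bad $2$-jets therefore have codimension at least $N-(3m-2)>m$.

The map is then injective if $de_x\oplus de_{x'}$ has rank $2m$ for all $x\neq x'$. This fails in codimension $N-2m+1>2m$. Finally, a generic $e$ is itself an embedding, since $N>2m$. \qed

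\subsection{Almost free maps}
We use Gromov's convex integration theorem for second order relations \cite[Sec.~2.4.3]{Gro}, \cite[Thm.~4.2]{Spr}. Identify the $2$-jet of a map $M\to\R^N$ at $x$ with its value and the linear map $J:\D_x\to\R^N$. A \emph{principal subspace} is obtained by fixing the value and a covector $\eta\neq0$, and taking all maps
\[
P\mapsto J(P)+A_P(\eta,\eta)\,u,\qquad u\in\R^N,
\]
where $A_P$ is the symbol of $P$. An open set $\mathcal R$ of $2$-jets is \emph{ample} if, for each principal subspace $\Pi$, every path component of $\mathcal R\cap\Pi$ has convex hull $\Pi$. The theorem implies that if an open ample $\mathcal R$ has a continuous section over $M$, then some smooth map has all its $2$-jets in $\mathcal R$.

\begin{Proposition}\label{prop:hprinciple}
An almost free map $M\to\R^N$ exists if and only if $N\geq n(M)$.
\end{Proposition}
\begin{proof}
A Riemannian metric splits $\D=\D_0\oplus\R\Delta$, where $\D_0\cong TM\oplus\Sym^2_0TM$ contains no elliptic operators. If $e$ is almost free, then $J$ embeds $\D_0$ in $M\times\R^N$, and $N\geq s$ by Lemma \ref{lem:Z}. So $N\geq n(M)$.

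Conversely, let $N\geq n(M)$, and let $\mathcal R$ be the set of almost free $2$-jets. It is open, since the non-elliptic operators form a closed cone. An embedding of $\D_0$ in $M\times\R^N$, extended by $J(\Delta)=0$, gives a section of $\mathcal R$. It remains to check ampleness.

Fix a principal subspace $\Pi$, with covector $\eta$. All its elements agree on the hyperplane $\D'=\{P:A_P(\eta,\eta)=0\}$, which contains no elliptic operators. If their common restriction $J|_{\D'}$ is not injective, then $\mathcal R\cap\Pi$ is empty.

Otherwise $W=J(\D')$ has dimension $s-1<N$. Fix an elliptic operator $P_0$, and parametrize $\Pi$ by $z=J(P_0)\in\R^N$. If $z\notin W$, then $J$ is injective. If $z=0$, then $\ker J=\R P_0$. Thus
\[
\mathcal R\cap\Pi\supset(\R^N\setminus W)\cup\{0\}.
\]
The set on the right is star-shaped about $0$ and has convex hull $\R^N$. Any other point of $\mathcal R\cap\Pi$ lies in $W$, and is joined to this set by a segment whose remaining points lie outside $W$. So $\mathcal R\cap\Pi$ is path connected with convex hull $\Pi$.
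\end{proof}

\subsection{Proof of Theorem \ref{mthm:dim}}
The bound $N\geq n(M)$ follows from Theorem \ref{mthm:char} and Proposition \ref{prop:hprinciple}. If $N\geq\max(n(M),4m)$, take an almost free map and perturb it generically. It remains almost free, and by Theorem \ref{mthm:all} it becomes a perfectly non-parallel embedding. For $m\geq5$ we have $n(M)\geq s\geq4m$.

A bundle of rank $s-1$ over an $m$-manifold embeds in the trivial bundle of rank $s-1+m$. This is the upper bound for $n(M)$. Next, note that
\[
\D_0\oplus\R^2\cong\Sym^2(TM\oplus\R).
\]
If $M$ is stably parallelizable, the right side is trivial. The same holds for $\R P^m$, where $TM\oplus\R$ is a sum of $m+1$ copies of the tautological line bundle. In both cases $\D_0\oplus\R$ is stably trivial of rank $s>m$, hence trivial, and $n(M)=s$.

Finally, let $M=\R P^2\times\R P^d$ with $d=2^j+2$, $j\geq3$. By the previous paragraph applied to each factor, $\D_0$ is stably equivalent to the tensor product of the two tangent bundles. Let $x,y$ generate the mod $2$ cohomology of the factors. The dual Stiefel--Whitney class is then
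\[
\overline w(\D_0)=(1+x)^3(1+y)^{d+1}(1+x+y)^{-3(d+1)},\qquad x^3=y^{d+1}=0 .
\]
Since $3(d+1)\equiv1\pmod4$, the coefficient of $x^2$ is
\begin{multline*}
(1+y)^{-2d-2}\big(1+(1+y)^{-1}+(1+y)^{-2}\big)\\
=(1+y+y^2)(1+y)^{-2d-4}=(1+y+y^2)\sum_{i\geq0}y^{8i}.
\end{multline*}
Here we used $2d+4=2^{j+1}+8$ and $y^{2^{j+1}}=0$. As $d\equiv2\pmod8$, the coefficient of $x^2y^d$ is $1$. So every complement of $\D_0$ in a trivial bundle has rank at least $m$, and $n(M)=s-1+m$. \qed

\section{Crofton formulas}\label{sec:crofton}

Parametrize half-spaces by $H_{\theta,t}=\{z:\theta(z)\geq t\}$, with $(\theta,t)\in S^{N-1}\times\R$. For a smooth, compactly supported measure $\mu$, the functional $\Cr_\mu(X)=\int\chi(X\cap H)\,d\mu(H)$ is a smooth valuation on $\R^N$. This follows from \cite[Thm.~A.1]{BFS}, as in \cite[Sec.~6.1]{FH}.

\begin{proof}[Proof of Theorem \ref{mthm:crofton}]
Let $B$ be an open ball of radius $R$ about the origin containing $e(M)$. Measures supported in $\{t<-R\}$ produce all multiples of $\chi$ on $B$. Choose $\rho\in C_c^\infty(\R)$ equal to $1$ on $[-R,R]$.

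For $w\in C^\infty(S^{N-1}\times\R)$, consider the measure $\rho(t)\,\partial_tw\,d\theta\,dt$. A convex body $K$ meets $H_{\theta,t}$ exactly when $t\leq h_K(\theta)$. So, after correcting by a multiple of $\chi$, we obtain a measure $\mu_w$ with
\begin{equation}\label{eq:crofton}
\Cr_{\mu_w}(K)=\int_{S^{N-1}}w(\theta,h_K(\theta))\,d\theta\qquad\text{for all convex bodies }K\subset B .
\end{equation}

Given $\phi\in\mathcal V^\infty(M)$, choose $u\in C_c^\infty(\R^N)$ with $u(e(x))=\phi(\{x\})$, and put
\[
w_0(\theta,t)=(2\pi)^{-N}\int_0^\infty\widehat u(r\theta)e^{irt}r^{N-1}\,dr .
\]
By Fourier inversion and \eqref{eq:crofton}, $\Cr_{\mu_{w_0}}(\{z\})=u(z)$ for $z\in B$. Hence $\phi-e^*\Cr_{\mu_{w_0}}$ lies in $\W_1(M)$. By Theorem \ref{mthm:char}, it is the restriction of a valuation $K\mapsto\int h_Kf\,d\theta$.

By \eqref{eq:crofton}, this valuation agrees with $\Cr_{\mu_{w_1}}$ on convex bodies in $B$, where $w_1(\theta,t)=tf(\theta)$. Smooth valuations are determined by their values on convex bodies \cite[Lemma~2.4.7]{AlII}, so the two agree on $B$. Thus $\mu=\mu_{w_0}+\mu_{w_1}$ has the required property. If $\phi$ is real, we take the real part of $\mu$.
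\end{proof}

\end{document}
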